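\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title[A short existence proof for accretive growth]{A short existence proof for a free boundary problem in accretive growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stefanelli proved existence for a model of accretive growth in which a state-constrained Hamilton--Jacobi equation for $v$ is coupled with a mixed Poisson problem on the sets $\{v<t\}$. We give a short proof that uses only textbook analysis. A two-line energy inequality for nested domains shows that the Poisson problem is stable at all but countably many times. The system then reduces to a fixed point of a single-valued compact map on $C(\Ob)$. The proof also gives a stronger theorem: the Poisson problem holds at every time and against all test functions on the current domain, and the container need only be Lipschitz.
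\end{abstract}

\maketitle

\section{Introduction}

A body grows inside a container $\Omega\subset\R^n$ from an initial shape $V_0$. The point $x$ is attached at time $v(x)$, so the body at time $t$ is $V(t)=\{x\in\Omega: v(x)<t\}$. The growth is driven by a space-time average $Ku$ of a field $u$:
\begin{gather*}
H\big(x,Ku(x,v(x)),\nabla v\big)=0\ \text{ in }\Omega\setminus\overline{V_0},\qquad v=0\ \text{ on }V_0,\\
-\Delta u(\cdot,t)=1\ \text{ in }V(t),\qquad u=0\ \text{ on }\Gamma,\qquad \partial_\nu u=0\ \text{ on }\partial V(t)\setminus\overline\Gamma .
\end{gather*}

\subsection*{Known results}
Existence is the main theorem of Stefanelli \cite[Theorem 2.1]{S}, and I know of no other proof. Earlier, Davoli, Nik, Stefanelli and Tomassetti \cite{DNST} obtained local-in-time existence for a related elastic model without a container. The proof in \cite{S} has four parts.
\begin{enumerate}
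\item The Hamilton--Jacobi equation is solved by replacing $H$ with a Minkowski functional, extending this to $\R^n$ with a penalty, applying a theorem of Mennucci, and removing the penalty.
\item The sets $V(t)$ are shown to be John domains, extending \cite{DS}. Bojarski's Poincar\'e inequality \cite{B} is then applied on an enlarged John domain.
\item A bound on the Minkowski dimension of John boundaries gives a H\"older estimate for $|V(t)\setminus V(s)|$.
\item The Poisson problem is relaxed, by testing only against functions defined on all of $\Omega$. The relaxed problem need not have a unique solution, so the Kakutani--Fan--Glicksberg theorem is applied to a set-valued map on pairs $(u,v)$. Closedness of its graph requires passing to the limit in both equations and in the optimal curves.
\end{enumerate}

\subsection*{What is new}
The main new ingredient is Lemma~\ref{lem:stab}: the \emph{unrelaxed} Poisson problem is stable outside a countable set of times. This makes parts (3) and (4) unnecessary. The only unknown becomes the coefficient $a(x)=Ku(x,v(x))$, which ranges freely over $C(\Ob)$, and we never pass to the limit in an equation.

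Parts (1) and (2) are replaced by direct arguments built from known ideas. Lemma~\ref{lem:hj} is classical dynamic programming, as in \cite{L,So}. Lemma~\ref{lem:poin} proves the Poincar\'e inequality from scratch by averaging over a cone of curves, a device that goes back to Reshetnyak \cite{R} and Martio \cite{M}; see also \cite{DD}. That optimal paths carry such cones was observed in \cite{DS}, and the idea of pushing them away from $\partial\Omega$ is from \cite{S}.

No result of these papers is used. Besides the standard tools of real and Hilbert space analysis, we need traces on Lipschitz boundaries, the density of $C^1(U)\cap H^1(U)$ in $H^1(U)$ for open $U$ (Meyers--Serrin), and the Schauder--Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

\section{The theorem}

We make the following assumptions.
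\begin{enumerate}
\item[(A1)] $\Omega\subset\R^n$ is open, possibly unbounded. Near each boundary point it is, in suitable orthonormal coordinates, the strict epigraph of a Lipschitz function. There is $L$ such that any $x,y\in\Ob$ are joined in $\Ob$ by a curve of length at most $L|x-y|$.
\item[(A2)] $V_0\subset\Omega$ is a bounded open John domain. That is, there are $x_0\in V_0$ and $\kappa_0\in(0,1]$ such that each $y\in V_0$ is joined to $x_0$ by a unit-speed curve $\beta$ in $V_0$ with $\beta(0)=y$ and $d(\beta(s),\partial V_0)\ge\kappa_0s$.
\item[(A3)] $\Gamma\subset\partial V_0\cap\partial\Omega$ is nonempty, open in $\partial\Omega$, and at positive distance from $\partial V_0\setminus\partial\Omega$.
\item[(A4)] $H:\Ob\times\R\times\R^n\to\R$ is continuous. Each set $C_{x,c}=\{p:H(x,c,p)\le0\}$ is convex and is the closure of $\{p:H(x,c,p)<0\}$. Moreover $B_{\sigma_*}\subset C_{x,c}\subset\overline{B_{\sigma^*}}$ for constants $0<\sigma_*\le\sigma^*$.
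\item[(A5)] $k\in L^1(0,\infty)$ and $\phi\in L^2(\R^n)$.
\end{enumerate}
Functions are extended by zero where needed, and we put
\[
\sigma(x,c,q)=\max_{p\in C_{x,c}}p\cdot q,\qquad
Ku(x,t)=\int_0^t\!\!\int_{\R^n}k(t-s)\,\phi(x-y)\,u(y,s)\,dy\,ds .
\]
By (A1) and (A3), $V_0$ coincides with $\Omega$ near each point of $\Gamma$, so functions in $H^1(V_0)$ have a trace on $\Gamma$. As in \cite{S}, for open $U$ with $V_0\subset U\subset\Omega$, the space $H^1_\Gamma(U)$ consists of those $w\in H^1(U)$ for which $w|_{V_0}$ has zero trace on $\Gamma$. We use only that $H^1_\Gamma(V_0)$ is a closed subspace of $H^1(V_0)$ that does not contain the constant $1$.

\begin{theorem}\label{thm}
Assume {\rm(A1)--(A5)}. There are a Lipschitz function $v:\Ob\to[0,\infty)$ and a Borel function $u$ on $Q_v=\{(x,t)\in\Omega\times(0,\infty):v(x)<t\}$ with the following properties.
\begin{enumerate}
\item[(i)] For every $t>0$ we have $u(\cdot,t)\in H^1_\Gamma(V(t))$ and
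\[
\int_{V(t)}\nabla u(\cdot,t)\cdot\nabla w=\int_{V(t)}w\qquad\text{for all }w\in H^1_\Gamma(V(t)).
\]
Moreover $\sup_{0<t\le T}\|u(\cdot,t)\|_{H^1(V(t))}<\infty$ for every $T$.
\item[(ii)] For every $x\in\Ob$,
\[
v(x)=\min_\gamma\int_0^1\sigma\big(\gamma,Ku(\gamma,v(\gamma)),\gamma'\big)\,ds,
\]
where $\gamma:[0,1]\to\Ob$ is Lipschitz, $\gamma(0)\in\overline{V_0}$ and $\gamma(1)=x$.
\item[(iii)] Let $\varphi\in C^1(\R^n)$. Then $H(x,Ku(x,v(x)),\nabla\varphi(x))$ is $\le0$ at every local minimum point $x\in\Omega\setminus\overline{V_0}$ of $\varphi-v$, and is $\ge0$ at every local maximum point $x\in\Ob\setminus\overline{V_0}$ of $\varphi-v$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.1]{S}, including its state-constraint condition on $\partial\Omega$, which is part of (iii). That theorem assumes in addition that $\Omega$ is uniformly $C^{1,1}$, that $k\in W^{1,1}$ and $\phi\in H^1$, and a further condition on $\{H<0\}$. It gives the equation in (i) only for almost every $t$ and only for restrictions of functions in $H^1_\Gamma(\Omega)$. As noted in \cite{S}, this is weaker, since $V(t)$ need not be an extension domain.

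Throughout, $\Lambda=\sigma^*L$ and $S_R=\{x\in\Ob:d(x,V_0)\le R\}$. The sets $S_R$ are compact and exhaust $\Ob$. We give $C(\Ob)$ the metrizable topology of uniform convergence on each $S_R$.

\section{Growth with a given coefficient}

The function $\sigma$ is convex and positively $1$-homogeneous in $q$, and $\sigma_*|q|\le\sigma\le\sigma^*|q|$. It is also continuous. Indeed, let $(x_j,c_j,q_j)\to(x,c,q)$. The maximizers $p_j\in C_{x_j,c_j}$ are bounded and their limit points lie in $C_{x,c}$, which gives upper semicontinuity. Any $p$ with $H(x,c,p)<0$ lies in $C_{x_j,c_j}$ for large $j$, and such $p$ are dense in $C_{x,c}$, which gives lower semicontinuity.

A \emph{path} is a Lipschitz curve in $\Ob$. For $a\in C(\Ob)$ put $\sigma_a(x,q)=\sigma(x,a(x),q)$ and
\[
J_a(\gamma)=\int\sigma_a(\gamma,\gamma')\,ds,\qquad
v_a(x)=\inf\{J_a(\gamma):\gamma\text{ is a path from }\overline{V_0}\text{ to }x\}.
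\]
The cost $J_a$ is unchanged when a path is reparametrized with constant speed, and it lies between $\sigma_*$ and $\sigma^*$ times the length. Concatenation gives
\begin{equation}\label{eq:dp}
v_a(x)\le v_a(y)+J_a(\gamma)\qquad\text{for every path $\gamma$ from $y$ to $x$}.
\end{equation}
Hence, by (A1),
\begin{equation}\label{eq:lip}
|v_a(x)-v_a(y)|\le\Lambda|x-y|,\qquad \sigma_*\,d(x,V_0)\le v_a(x)\le\Lambda\,d(x,V_0).
\end{equation}

\begin{lemma}\label{lem:hj}
The infimum defining $v_a(x)$ is attained, and $a\mapsto v_a$ is continuous from $C(\Ob)$ to $C(\Ob)$. The function $v=v_a$ satisfies Theorem~\ref{thm}{\rm(iii)} with $a(x)$ in place of $Ku(x,v(x))$.
\end{lemma}

\begin{proof}
\emph{Attainment.} Take a minimizing sequence of constant-speed paths on $[0,1]$. The speeds are bounded, so along a subsequence $\gamma_j\to\gamma$ uniformly and $\gamma_j'\rightharpoonup\gamma'$ in $L^2$, where $\gamma$ is a path from $\overline{V_0}$ to $x$. By uniform continuity on compact sets, $J_a(\gamma_j)-\int\sigma_a(\gamma,\gamma_j')\to0$. The functional $\zeta\mapsto\int\sigma_a(\gamma,\zeta)$ is convex and continuous on $L^2$, hence weakly lower semicontinuous. So $J_a(\gamma)\le v_a(x)$.

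\emph{Continuity.} For any coefficient, an optimal path to a point of $S_R$ has length at most $R'=\Lambda R/\sigma_*$, so it stays in $S_{R'}$. Using the optimal path for one coefficient as a competitor for the other gives
\[
\sup_{S_R}|v_{a_j}-v_a|\le R'\sup\{|\sigma_{a_j}(y,q)-\sigma_a(y,q)|:y\in S_{R'},\ |q|=1\}.
\]
The right side tends to $0$ if $a_j\to a$.

\emph{Subsolution.} Let $\varphi-v$ have a local minimum at $x\in\Omega$, and let $q\in\R^n$. Applying \eqref{eq:dp} to a segment, we get, as $h\downarrow0$,
\[
\varphi(x)-\varphi(x-hq)\le v(x)-v(x-hq)\le h\,\sigma_a(x,q)+o(h).
\]
Thus $\nabla\varphi(x)\cdot q\le\sigma_a(x,q)$ for all $q$. Since $C_{x,a(x)}$ is closed and convex, it contains $\nabla\varphi(x)$.

\emph{Supersolution.} Let $\varphi-v$ have a local maximum at $x\in\Ob\setminus\overline{V_0}$, and suppose that $H(x,a(x),\nabla\varphi(x))<0$. By continuity there is $\lambda>1$ with $\lambda\nabla\varphi(y)\in C_{y,a(y)}$ for all $y\in\Ob$ near $x$. Let $\gamma$ be a short final arc, from $y$ to $x$ and of positive length, of an optimal path to $x$. Then
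\[
0<J_a(\gamma)\le v(x)-v(y)\le\varphi(x)-\varphi(y)=\int\nabla\varphi(\gamma)\cdot\gamma'\,ds\le J_a(\gamma)/\lambda,
\]
a contradiction.
\end{proof}

\section{A uniform Poincar\'e inequality}

Let $V_a(t)=\{x\in\Omega:v_a(x)<t\}$. For $T>0$ put
\[
\U_T=\{V_a(t):a\in C(\Ob),\ 0<t\le T\},\qquad S=S_{T/\sigma_*}.
\]
By \eqref{eq:lip}, each $U\in\U_T$ is open and satisfies $V_0\subset U\subset S$.

\begin{lemma}\label{lem:poin}
For each $T$ there is $P$ such that $\|w\|_{H^1(U)}\le P\|\nabla w\|_{L^2(U)}$ for all $U\in\U_T$ and $w\in H^1_\Gamma(U)$.
\end{lemma}

\begin{proof}
Let $U=V_a(t)$. No constant below depends on $a$ or on $t\le T$. Put
\[
d_0=d(x_0,\partial V_0),\qquad \ell=T/\sigma_*+d_0/\kappa_0,\qquad \kappa=\min\{\sigma_*/\Lambda,\ d_0/\ell\}\le\kappa_0 .
\]

\emph{Step 1. For each $x\in U$ there is a $1$-Lipschitz curve $\gamma:[0,\ell]\to S$ from $x$ to $x_0$ with}
\begin{equation}\label{eq:cone}
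\Omega\cap B_{\kappa s}(\gamma(s))\subset U\qquad(0<s\le\ell).
\end{equation}
Take a path from $\overline{V_0}$ to $x$ of cost less than $t$. After prefixing a short path, we may assume that it starts at some $y\in V_0$. Its length $b$ satisfies $\sigma_*b<t$. Let $\gamma$ run backwards along this path at unit speed, then follow the John curve from $y$ to $x_0$, whose length is at most $d_0/\kappa_0$, and then rest at $x_0$.

Let $p\in\Omega\cap B_{\kappa s}(\gamma(s))$. If $s\le b$, then $v_a(\gamma(s))<t-\sigma_*s$, so $v_a(p)<t-\sigma_*s+\Lambda\kappa s\le t$. If $s>b$, then $B_{\kappa(s-b)}(\gamma(s))\subset V_0$, because $\kappa\le\kappa_0$ and $\kappa\ell\le d_0$. So $d(p,V_0)\le\kappa b$, and $v_a(p)\le\Lambda\kappa b\le\sigma_*b<t$.

\smallskip
\emph{Step 2. There are $\eta\in C_c^\infty(\R^n;\R^n)$ and $r_0>0$ with}
\begin{equation}\label{eq:in}
y+r(\eta(y)+z)\in\Omega\qquad(y\in S,\ |z|\le1,\ 0<r\le r_0).
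\end{equation}
Locally a constant vector works. Precisely, each point of $\Ob$ is the centre of a ball $B$ for which there is a vector $\xi$ with $y+r(\xi+z)\in\Omega$ whenever $y\in\Ob\cap2B$, $|z|\le1$ and $0<r\le r_B$. At an interior point take $\xi=0$. Where $\Omega=\{y_n>f(y')\}$, take $\xi=(0,\dots,0,\operatorname{Lip}f+2)$.

Cover $S$ by finitely many such balls $B^i$. Choose $0\le\chi_i\in C_c^\infty(B^i)$ with $\sum\chi_i=1$ on $S$, and let $\eta=\sum\chi_i\xi_i$. The point in \eqref{eq:in} is obtained from $y$ by adding, one at a time, the vectors $r\chi_i(y)(\xi_i+z)$ with $\chi_i(y)>0$. If $r_0$ is small, all partial sums stay in $2B^i$ for these $i$, so each addition lands in $\Omega$.

\smallskip
\emph{Step 3. Averaging.} Fix $\eps>0$ with $\eps\ell\le r_0$ and $\eps(\|\eta\|_\infty+1)<\kappa$. For $x$ and $\gamma$ as in Step 1 and $z\in B_1$, put
\[
\gamma_z(s)=\gamma(s)+\eps s\,\big(\eta(\gamma(s))+z\big),\qquad 0\le s\le\ell .
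\]
This curve starts at $x$ and lies in $U$ by \eqref{eq:cone} and \eqref{eq:in}. It is $A$-Lipschitz with $A=1+\kappa+\eps\ell\operatorname{Lip}\eta$. As $z$ varies, $\gamma_z(s)$ sweeps out a ball of radius $\eps s$ inside $U\cap B_{As}(x)$. For $s=\ell$ this is a ball $D$ that does not depend on $x$.

Let $w\in C^1(U)\cap H^1(U)$, let $w_D$ be its mean over $D$, and let $g=|\nabla w|\,1_U$. Integrating along $\gamma_z$ and averaging in $z$ gives
\[
|w(x)-w_D|\le A\int_0^\ell\fint_{B_1}g(\gamma_z(s))\,dz\,ds\le A\Big(\frac A\eps\Big)^n\int_0^\ell\fint_{B_{As}(x)}g(y)\,dy\,ds .
\]
The right side no longer involves the choice of $\gamma$. Averaging over balls of a fixed radius is a contraction of $L^2(\R^n)$, so Minkowski's inequality gives
\[
\|w-w_D\|_{L^2(U)}\le C\|\nabla w\|_{L^2(U)},\qquad C=A(A/\eps)^n\ell .
\]
By density this holds for all $w\in H^1(U)$.

Finally, let $\delta>0$ be the distance in $H^1(V_0)$ from $1$ to $H^1_\Gamma(V_0)$. If $w\in H^1_\Gamma(U)$, then
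\[
\delta|w_D|\le\|w-w_D\|_{H^1(V_0)}\le\|w-w_D\|_{H^1(U)}\le(C+1)\|\nabla w\|_{L^2(U)} .
\]
So $P=(C+1)(1+|S|^{1/2}/\delta)$ works.
\end{proof}

\section{Stability of the Poisson problem}

Let $U\in\U_T$. By Lemma~\ref{lem:poin} and the Riesz representation theorem, there is a unique $u_U\in H^1_\Gamma(U)$ with
\begin{equation}\label{eq:weak}
\int_U\nabla u_U\cdot\nabla w=\int_Uw\qquad\text{for all }w\in H^1_\Gamma(U).
\end{equation}
Taking $w=u_U$ gives
\begin{equation}\label{eq:M}
E(U):=\int_U|\nabla u_U|^2=\int_Uu_U,\qquad \|u_U\|_{H^1(U)}\le M:=P^2|S|^{1/2}.
\end{equation}
Now let $U\subset W$ both belong to $\U_T$. The restriction of $u_W$ is a test function in \eqref{eq:weak}, so
$\int_U\nabla u_U\cdot\nabla u_W=\int_Uu_W=E(W)-\int_{W\setminus U}u_W$.
Expanding the square and using $\int_U|\nabla u_W|^2\le E(W)$, we obtain the key inequality
\begin{equation}\label{eq:key}
0\le\int_U|\nabla(u_U-u_W)|^2\le E(U)-E(W)+2M\,|W\setminus U|^{1/2}.
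\end{equation}

\begin{lemma}\label{lem:stab}
For each $a\in C(\Ob)$ there is a countable set $N$ with the following property. If $t\in(0,\infty)\setminus N$, $t_j\to t$ and $a_j\to a$, then $u_{V_{a_j}(t_j)}\rightharpoonup u_{V_a(t)}$ in $L^2(\R^n)$.
\end{lemma}

\begin{proof}
It suffices to treat $t\in(0,T)$ for a fixed $T$. The functions $m(t)=|V_a(t)|$ and $e(t)=E(V_a(t))$ are bounded on $(0,T)$, and $m$ is nondecreasing. By \eqref{eq:key},
\[
e(s)\le e(r)+2M\,(m(s)-m(r))^{1/2}\qquad(r<s).
\]
The last term tends to $0$ when $r$ and $s$ approach a point from the same side. Choosing $r<s$ along sequences that realize the one-sided $\liminf$ and $\limsup$ of $e$, respectively, shows that these agree. So $e$ has one-sided limits everywhere, and therefore at most countably many discontinuities. Let $N$ consist of the discontinuities of $e$ and of $m$.

Fix $t\notin N$. For small $h>0$ put $U=V_a(t-h)$ and $U'=V_a(t+h)$. Let $W\in\U_T$ be any set with $U\subset W\subset U'$. Add the inequalities \eqref{eq:key} for $U\subset W$ and for $W\subset U'$. The unknown energy $E(W)$ cancels, leaving
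\[
\int_U|\nabla(u_U-u_W)|^2\le\omega(h):=e(t-h)-e(t+h)+4M\,|U'\setminus U|^{1/2}.
\]
By Lemma~\ref{lem:poin} and \eqref{eq:M}, for every $f\in L^2(\R^n)$,
\[
\Big|\int_{\R^n}f\,(u_W-u_U)\Big|\le\theta(h):=P\,\omega(h)^{1/2}\|f\|_{L^2}+M\|f\|_{L^2(U'\setminus U)} .
\]
This applies to $W=V_a(t)$. It also applies to $W=V_{a_j}(t_j)$ for large $j$, because $v_{a_j}\to v_a$ uniformly on $S$ by Lemma~\ref{lem:hj}. Hence
\[
\limsup_{j\to\infty}\Big|\int_{\R^n} f\,\big(u_{V_{a_j}(t_j)}-u_{V_a(t)}\big)\Big|\le2\theta(h).
\]
Since $e$ and $m$ are continuous at $t$, we have $\theta(h)\to0$ as $h\to0$.
\end{proof}

The lemma also settles measurability. The mean of $u_{V_a(t)}$ over $B_{1/i}(x)$ is continuous in $x$ and, by the case $a_j=a$, continuous in $t$ outside $N$. It is therefore jointly Borel. Let $u_a(x,t)$ be its limit as $i\to\infty$ where a finite limit exists, and $0$ elsewhere. Then $u_a$ is Borel, and by Lebesgue's differentiation theorem $u_a(\cdot,t)=u_{V_a(t)}$ a.e.\ for every $t>0$.

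\section{Proof of Theorem \ref{thm}}

For $a\in C(\Ob)$ define
\[
F(a)(x)=Ku_a\big(x,v_a(x)\big),\qquad x\in\Ob .
\]

\emph{Compactness.} For $t,t'\in[0,T]$, the bound \eqref{eq:M} and the Cauchy--Schwarz inequality give $|Ku_a(x,t)|\le M\|k\|_{L^1}\|\phi\|_{L^2}$ and
\begin{multline*}
|Ku_a(x,t)-Ku_a(x',t')|\le M\|k\|_{L^1}\|\phi(x-\cdot)-\phi(x'-\cdot)\|_{L^2}\\
+M\|\phi\|_{L^2}\|k(t-\cdot)-k(t'-\cdot)\|_{L^1(\R)} .
\end{multline*}
Translations are continuous in $L^1$ and $L^2$. So the functions $Ku_a$ have a bound and a modulus of continuity on $\R^n\times[0,T]$ that do not depend on $a$. By \eqref{eq:lip}, taking $T=\Lambda R$, the same holds for the functions $F(a)$ on each $S_R$. These bounds and moduli pass to the closed convex hull $\mathcal K$ of the range of $F$. By the Arzel\`a--Ascoli theorem, $\mathcal K$ is compact in $C(\Ob)$.

\emph{Continuity.} Let $a_j\to a$. By Lemma~\ref{lem:stab}, the inner integral $\int\phi(x-y)u_{a_j}(y,s)\,dy$ converges to $\int\phi(x-y)u_a(y,s)\,dy$ for all $s\notin N$. It is bounded by $M\|\phi\|_{L^2}$ for $s\le T$. Dominated convergence gives $Ku_{a_j}\to Ku_a$ pointwise, and equicontinuity makes the convergence locally uniform. Since $v_{a_j}\to v_a$ locally uniformly, $F(a_j)\to F(a)$.

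\emph{Conclusion.} The Schauder--Tychonoff theorem gives $a\in\mathcal K$ with $F(a)=a$. Put $v=v_a$ and $u=u_a|_{Q_v}$, so that $a(x)=Ku(x,v(x))$. Then (i) is \eqref{eq:weak} together with \eqref{eq:M}, while (ii) and (iii) are Lemma~\ref{lem:hj}. \qed

\end{document}
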